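\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\mi{\mathfrak m}
\def\h{\widetilde H}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\HH{\mathcal H}
\def\LL{\mathcal L}

\begin{document}

\title{Depth functions of normal monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C15, 13B22, 13D45, 13F55, 05C65.}
\keywords{Depth function, Normally torsion-free ideal, Integral closure, Degree complex}

\begin{abstract}
Let $I$ be a monomial ideal in a polynomial ring $R$ over a field, and put $f(n)=\depth R/\overline{I^n}$. We show that $f$ need not be non-increasing, even if $I$ is square-free and normally torsion-free. For such ideals $f$ can have any number of strict local maxima, of any height. We also prove that for every $I$ and every $n$ there is an $s\geqslant 1$ with $f(n+s)\leqslant f(n)-s+1$, and that this bound is sharp.
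\end{abstract}

\maketitle

\section*{Introduction}

Let $R=K[x_1,\ldots,x_r]$ be a polynomial ring over a field $K$, and let $I$ be a nonzero proper monomial ideal of $R$. Three families of powers are attached to $I$: the ordinary powers $I^n$, the symbolic powers $I^{(n)}$ and the integral closures $\overline{I^n}$. The ideal $I$ is \emph{normal} if $I^n=\overline{I^n}$ for all $n$. A square-free $I$ is \emph{normally torsion-free} if $I^n=I^{(n)}$ for all $n$, and then all three families coincide.

Herzog and Hibi \cite{HH} asked whether $\depth R/I^n$ is non-increasing in $n$ when $I$ is square-free. Kaiser, Stehl\'{\i}k and \v{S}krekovski \cite{KSS} found a counterexample, in which an embedded prime appears and then disappears (see also \cite{HS}). Nguyen and Trung \cite{NT} found one for symbolic powers. For general monomial ideals, the depth function can have any number of strict local maxima \cite{BHH}, and can in fact be any convergent function \cite{HNTT}.

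For normal ideals the known results point the other way. The depth function is non-increasing for cover ideals of bipartite graphs \cite{CP}, for cover ideals of unimodular hypergraphs \cite{HT}, and for unmixed normally torsion-free ideals \cite{MMVV}; for edge ideals see the recent preprint \cite{E}. For an arbitrary monomial ideal, put
$$f_I(n)=\depth R/\overline{I^n}.$$
Hoa and Trung \cite{HoT} proved that $f_I$ converges and that $f_I(mn)\leqslant f_I(n)$. Wang, Lu and Wang \cite[Corollary 4.9]{WLW} recently showed that $f_I$ never leaves its minimum after reaching it. To our knowledge, it has remained open whether $f_I$ is always non-increasing. This includes the question of Herzog and Hibi for normally torsion-free ideals, where no embedded primes occur.

Our main result gives a negative answer already for this smallest class, over every field.

\medskip
\noindent{\bf Theorem 1.} (see Theorem \ref{main}) {\it Let $S$ be a finite set of integers $\geqslant 8$, no two of them consecutive, and let $q\geqslant 1$. There is a normally torsion-free square-free monomial ideal $I$ such that
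$$\depth R/I^m\geqslant q+\max\{\depth R/I^{m-1},\ \depth R/I^{m+1}\}\quad\text{for all } m\in S.$$}

The function $f_I$ is nevertheless far from arbitrary. Every rise must be followed by a fall, and the later the fall comes, the deeper it must be (see Theorem \ref{bound} and Proposition \ref{sharp}).

\medskip
\noindent{\bf Theorem 2.} {\it For every $I$ and every $n\geqslant 1$ there is an $s\geqslant 1$ with
$$f_I(n+s)\leqslant f_I(n)-s+1.$$
For all $s\geqslant 2$ and $n\geqslant s+1$ there is a normal monomial ideal for which this $s$ is the only solution, and equality holds.}
\medskip

When $f_I(n)$ is the minimum of $f_I$, Theorem 2 reduces to the result of Wang, Lu and Wang.

The method behind Theorem 1 comes from the work of Binh, Hang, Hien and Trung on cover ideals of graphs \cite[Lemmas 2.3 and 2.4]{BHHT}. They detect a small depth by integer weights on the vertices for which a prescribed family of edges, and no other edge, has weight below $n$. Whether such weights exist is then decided by a system of linear inequalities. We apply this to hypergraphs and keep track of one more quantity, namely how far below $n$ the weight of a given edge can be. For our building blocks this is a step function of $n$. We couple many blocks so that the sum of these step functions reaches a linear threshold at the power $n$ and misses it at the power $n+1$.

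The resulting ideals have thousands of variables, and we have not tried to make them small. We also do not determine all the functions that occur as $f_I$.

\section{Preliminary}

We write $\N=\{0,1,2,\ldots\}$ and $[c]=\{1,\ldots,c\}$. The maximal homogeneous ideal of $R$ is $\mi$. Homology has coefficients in $K$, and the void complex counts as acyclic. We use the nerve theorem and Alexander duality in the forms given in \cite{Bj} and \cite{MS}.

\subsection{Depth and degree complexes}
Let the variables of $R$ be indexed by a finite set $V$. For $\alpha\in\Z^V$ put $G_\alpha=\{v\mid \alpha_v<0\}$. The \emph{degree complex} of a monomial ideal $I$ is
$$\Delta_\alpha(I)=\{F\subseteq V\setminus G_\alpha\mid x^\alpha\notin IR[x_v^{-1}\mid v\in F\cup G_\alpha]\}.$$

\begin{lem}[Takayama \cite{T}]\label{TA}
$\dim_K H^i_\mi(R/I)_\alpha=\dim_K\h_{i-|G_\alpha|-1}(\Delta_\alpha(I))$.
\end{lem}

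Recall that $\depth I=\depth R/I+1$ for a nonzero proper homogeneous ideal $I$. Depth is additive on tensor products over $K$, so we obtain the following fact (see \cite{HoTam}). It was used to construct depth functions in \cite{HNTT}.

\begin{lem}\label{product}
Let $I\subset A$ and $J\subset B$ be nonzero proper monomial ideals in polynomial rings on disjoint sets of variables, and let $R=A\otimes_KB$. Then $(IJ)^n=I^nR\cap J^nR$, and
$$\depth R/(IJ)^n=\depth A/I^n+\depth B/J^n+1.$$
\end{lem}

\subsection{Cover ideals of weighted hypergraphs}
A \emph{weighted hypergraph} $\HH$ on $V$ is a family of nonempty subsets $e\subseteq V$, called edges, each with a positive integer \emph{demand} $g(e)$. Put $P_e=(x_v\mid v\in e)$ and
$$J_n(\HH)=\bigcap_e P_e^{\,ng(e)},\qquad J(\HH)=J_1(\HH).$$
The ideals $J_n(\HH)$ are integrally closed. If all demands are $1$ and no edge contains another, then $J(\HH)$ is the square-free cover ideal of $\HH$ and $J_n(\HH)=J(\HH)^{(n)}$.

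Write $\alpha(e)=\sum_{v\in e}\alpha_v$. We call $e$ \emph{light} for $(\alpha,n)$ if $\alpha(e)<ng(e)$, and we let $\LL(\alpha,n)$ be the family of light edges. Localization commutes with finite intersections. Hence, as in \cite[Lemma 1.3]{MT},
\begin{equation}\label{complex}
\Delta_\alpha(J_n(\HH))=\big\langle V\setminus(e\cup G_\alpha)\mid e\in\LL(\alpha,n),\ e\cap G_\alpha=\emptyset\big\rangle .
\end{equation}

Let $\A$ be a family of subsets of $V$, and let $Z\subseteq V$. Take the augmented chain complex of the full simplex on $\A$, with a subfamily $\B$ placed in degree $|\B|$. The subfamilies whose union does not contain $Z$ span a subcomplex. We denote the quotient by $C(\A,Z)$. Its basis consists of the subfamilies that cover $Z$. Put
$$C(\A)=C(\A,V),\qquad \Delta(\A)=\langle V\setminus e\mid e\in\A\rangle.$$

\begin{lem}\label{nerve}
$H_{i+1}(C(\A))\cong\h_{i-1}(\Delta(\A))$ for all $i$.
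\end{lem}
\begin{proof}
If $\A$ is empty, both sides vanish. Otherwise the full simplex on $\A$ is acyclic, and the subfamilies not covering $V$ form the nerve of the simplices $V\setminus e$. The lemma follows from the long exact sequence and the nerve theorem.
\end{proof}

Let $\HH^{[N]}$ be the weighted hypergraph on $V\times[N]$ whose edges are the sets $e\times[N]$, with demands $g(e)$. This is the expansion of Bayati and Herzog \cite{BaH}. It allows us to ignore degrees with negative entries.

\begin{lem}\label{expand}
Let $R$ be the polynomial ring on $V\times[N]$.
\begin{enumerate}
\item If $J_n(\HH)=J(\HH)^n$, then $J_n(\HH^{[N]})=J(\HH^{[N]})^n$.
\item For $i<N$, we have $H^i_\mi(R/J_n(\HH^{[N]}))\ne0$ if and only if there is $\alpha\in\N^V$ with $H_{i+1}(C(\LL(\alpha,n)))\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A monomial lies in $J_n(\HH^{[N]})$ if and only if its image under $x_{(v,l)}\mapsto x_v$ lies in $J_n(\HH)$. Every factorization of the image lifts.

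(2) Let $\beta\in\Z^{V\times[N]}$. If $|G_\beta|\geqslant N>i$, then $H^i_\mi$ vanishes in degree $\beta$ by Lemma \ref{TA}.

If $0<|G_\beta|<N$, there are $v,l,l'$ with $(v,l)\in G_\beta$ and $(v,l')\notin G_\beta$. An edge that avoids $G_\beta$ also avoids $(v,l')$. By \eqref{complex}, the degree complex is void or a cone over $(v,l')$.

If $G_\beta=\emptyset$, put $\alpha_v=\sum_l\beta_{(v,l)}$. The light edges for $\beta$ correspond to those for $\alpha$, and so do the covering subfamilies. Every $\alpha\in\N^V$ arises in this way, so Lemmas \ref{TA} and \ref{nerve} give the assertion.
\end{proof}

\subsection{Bipartite graphs}
We need two classical theorems of K\H{o}nig and Egerv\'ary (see \cite[Chapters 20 and 21]{Sch}).

\begin{lem}\label{konig}
Let $n\geqslant1$.
\begin{enumerate}
\item Let $\alpha$ assign non-negative integers to the vertices of a bipartite graph, so that every minimal vertex cover has weight at least $n$. Then there are $n$ edges, repetitions allowed, such that each vertex $z$ lies on at most $\alpha_z$ of them.
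\item The edges of a bipartite multigraph of maximum degree at most $n$ can be partitioned into $n$ matchings.
\end{enumerate}
\end{lem}

\section{Cover ideals of coloured spiders}

In this section we construct a family of normal ideals and compute their depths. We begin with the building block.

For $c\geqslant2$, the \emph{spider with $c$ legs} is the tree with bipartition
$$U=\{u_0,u_1,\ldots,u_c\},\qquad W=\{v_1,\ldots,v_c\}$$
and edges $u_0v_j$, $u_jv_j$ for $j\in[c]$. For $X\subseteq[c]$ put
$$e_X=\{u_0\}\cup\{v_j\mid j\in X\}\cup\{u_j\mid j\in[c]\setminus X\}.$$
The minimal vertex covers of the spider are $W$ and the sets $e_X$ with $X\neq[c]$. Note that $e_\emptyset=U$. We regard these covers as the edges of a hypergraph with all demands $1$. For $\alpha\in\N^{U\cup W}$, we call $k=n-\alpha(U)$ the \emph{deficit} of $\alpha$ at level $n$.

Disconnected degree complexes of bipartite graphs were studied by Trung \cite{Tr}. Part (3) below determines, for spiders, the deficits with which they occur.

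\begin{lem}\label{spider}
Fix $n\geqslant1$, and write $C_\alpha=C(\LL(\alpha,n))$ for $\alpha\in\N^{U\cup W}$.
\begin{enumerate}
\item $H_0(C_\alpha)=H_1(C_\alpha)=0$.
\item If $\alpha$ has deficit $k\leqslant0$, then $C_\alpha$ is acyclic.
\item Let $k\geqslant1$. There is an $\alpha$ of deficit $k$ with $H_2(C_\alpha)\neq0$ if and only if $ck\leqslant n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Delta=\Delta(\LL(\alpha,n))$.

(1) No minimal cover equals $U\cup W$, so $C_\alpha$ is zero in degrees $0$ and $1$.

(2) Let $\Lambda$ be the simplex of non-negative real weights $\lambda$ on the edges of the spider with total weight $n$. For a vertex $z$, let $d_\lambda(z)$ be the total weight of the edges at $z$, and put
$$\Lambda_z=\{\lambda\in\Lambda\mid d_\lambda(z)\leqslant\alpha_z\}.$$
The Alexander dual $\Delta^*$ consists of the sets $Z\subseteq U\cup W$ that contain no light cover. We claim that $\Delta^*$ is the nerve of the convex sets $\Lambda_z$.

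If $\lambda\in\bigcap_{z\in Z}\Lambda_z$ and $e\subseteq Z$ is a vertex cover, then $\alpha(e)\geqslant\sum_{z\in e}d_\lambda(z)\geqslant n$. So $Z\in\Delta^*$. Conversely, let $Z\in\Delta^*$, and replace $\alpha_z$ by $n$ for every $z\notin Z$. Now all minimal covers have weight at least $n$, and Lemma \ref{konig}(1) gives a point of $\bigcap_{z\in Z}\Lambda_z$. This proves the claim.

Every $\lambda\in\Lambda$ satisfies $\sum_{u\in U}d_\lambda(u)=n\leqslant\alpha(U)$, so it lies in some $\Lambda_u$. Thus the sets $\Lambda_z$ cover $\Lambda$, and $\Delta^*$ is contractible. By Alexander duality $\Delta$ is acyclic, and Lemma \ref{nerve} applies.

(3) By Lemma \ref{nerve}, $H_2(C_\alpha)\neq0$ if and only if $\Delta$ is disconnected. Put $\delta_j=\alpha_{v_j}-\alpha_{u_j}$. Then $\alpha(e_X)=n-k+\sum_{j\in X}\delta_j$, so $\alpha(e_X)<n$ exactly when $X$ belongs to
$$\mathcal T=\Big\{X\subseteq[c]\ \Big|\ \sum_{j\in X}\delta_j<k\Big\}.$$
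In particular $\emptyset\in\mathcal T$. The complement of $e_X$ is
$$F_X=\{u_j\mid j\in X\}\cup\{v_j\mid j\in[c]\setminus X\}.$$
Hence $\Delta$ is generated by the faces $F_X$ with $X\in\mathcal T$, together with $U$ if $W$ is light. It is harmless to allow $X=[c]$ here: if $[c]\in\mathcal T$, then $W$ is light and $F_{[c]}\subseteq U$.

Starting from any $X\in\mathcal T$, we can reach $\{j\mid\delta_j<0\}$ within $\mathcal T$. To do so, remove the elements with $\delta_j\geqslant0$ and add those with $\delta_j<0$, one at a time. Since $c\geqslant2$, consecutive faces $F_X$ in this process meet. So the union of the $F_X$ is connected, and it meets $U$ if and only if $\mathcal T\neq\{\emptyset\}$. Therefore $\Delta$ is disconnected if and only if
\begin{equation}\label{system}
\alpha(W)\leqslant n-1\quad\text{and}\quad \alpha_{v_j}-\alpha_{u_j}\geqslant k\ \text{ for all } j\in[c].
\end{equation}
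These inequalities imply $ck\leqslant n-1$. Conversely, if $ck\leqslant n-1$, then $\alpha_{u_0}=n-k$, $\alpha_{u_j}=0$, $\alpha_{v_j}=k$ for $j\in[c]$ is a solution of \eqref{system} with deficit $k$.
\end{proof}

We now tie several spiders together.

\begin{defn}\label{construction}
Let $a\geqslant1$, let $c_1,\ldots,c_p\geqslant2$, and let $g_0,\ldots,g_a\geqslant1$ be integers with
$$g_0+\cdots+g_a=p-1.$$
Take disjoint spiders with $c_1,\ldots,c_p$ legs and bipartitions $(U_i,W_i)$. Let $T=\{0,\ldots,a\}$ be the set of \emph{colours}. The weighted hypergraph $\HH$ has vertex set
$$V=\bigcup_{i=1}^p\big((U_i\times T)\cup W_i\big)$$
and two kinds of edges:
\begin{enumerate}
\item the set $((e\cap U_i)\times T)\cup(e\cap W_i)$, with demand $1$, for each $i$ and each minimal vertex cover $e$ of the $i$-th spider;
\item the set $D_t=(U_1\cup\cdots\cup U_p)\times\{t\}$, with demand $g_t$, for each $t\in T$.
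\end{enumerate}
We put $J=J(\HH^{[N]})$, where $N=2p+a$.
\end{defn}

A vector $\alpha\in\N^V$ induces a vector $\alpha^{(i)}$ on the $i$-th spider by summing over the colours. An edge of the first kind is light for $\alpha$ if and only if the corresponding cover is light for $\alpha^{(i)}$. If $k_i$ is the deficit of $\alpha^{(i)}$ at level $n$, then
\begin{equation}\label{total}
\sum_{t\in T}\alpha(D_t)=pn-\sum_{i=1}^pk_i.
\end{equation}
Conversely, the vectors $\alpha^{(i)}$ can be prescribed arbitrarily. The numbers $\alpha(D_t)$ can then be any non-negative integers satisfying \eqref{total}.

\begin{lem}\label{normal}
We have $J^n=J_n(\HH^{[N]})$ for all $n\geqslant1$. In particular, $J$ is normal. If $g_0=\cdots=g_a=1$, then $J$ is square-free and normally torsion-free.
\end{lem}
\begin{proof}
The inclusion $J(\HH)^n\subseteq J_n(\HH)$ is clear. By Lemma \ref{expand}(1), the first assertion follows once we prove the reverse inclusion.

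Let $x^\alpha\in J_n(\HH)$, and view it as a collection of tokens, with $\alpha_v$ tokens at each $v\in V$. By Lemma \ref{konig}(1), for each $i$ we can select $n$ disjoint pairs of tokens, each pair lying at vertices $(u,t)$ and $v$ with $uv$ an edge of the $i$-th spider.

We form a bipartite multigraph whose edges are the tokens in $\bigcup_tD_t$.
\begin{itemize}
\item On the left, the $n$ tokens selected in $U_i\times T$ share one end, for each $i$. Every other token gets a left end of its own.
\item On the right, $D_t$ carries at least $ng_t$ tokens. We form $g_t$ disjoint groups of $n$ of them, and the tokens of each group share one end. Every other token gets a right end of its own.
\end{itemize}
All degrees are $n$ or $1$. By Lemma \ref{konig}(2), the edges split into matchings $M_1,\ldots,M_n$. Each of these meets every vertex of degree $n$.

Let $m_l$ be the product of the tokens in $M_l$ and of the partners of the selected tokens among them. Then $m_l$ contains a selected pair from every spider, and at least $g_t$ tokens from every $D_t$. So $m_l\in J(\HH)$. Since $m_1\cdots m_n$ divides $x^\alpha$, we get $x^\alpha\in J(\HH)^n$.

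For the last assertion, it remains to see that no edge of $\HH$ contains another. This is clear for two edges of the same kind. An edge of the first kind involves only one spider, and it involves either all colours or none. The edge $D_t$ involves all spiders and exactly one colour. As $p\geqslant2$ and $a\geqslant1$, neither contains the other.
\end{proof}

The next lemma shows that the colours contribute homology only when all of them are light or none is.

\begin{lem}\label{colours}
Let $\alpha\in\N^V$. Let $\A_i$ be the family of light covers of the $i$-th spider for $(\alpha^{(i)},n)$, and put $C=\bigotimes_{i=1}^pC(\A_i,U_i\cup W_i)$. Then
$$H_j(C(\LL(\alpha,n)))\cong\begin{cases}
H_j(C)&\text{if no $D_t$ is light},\\
H_{j-a}(C)&\text{if every $D_t$ is light},\\
0&\text{otherwise.}
\end{cases}$$
\end{lem}
\begin{proof}
Let $T_0$ be the set of colours $t$ for which $D_t$ is light. A subfamily of $\LL(\alpha,n)$ is given by subfamilies $\B_i\subseteq\A_i$ and a subset $T'\subseteq T_0$. If $T'\neq T$, it covers $V$ if and only if each $\B_i$ covers $U_i\cup W_i$. If $T'=T$, it covers $V$ if and only if each $\B_i$ covers $W_i$.

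{\it Case 1}: $T_0\neq T$. Then $C(\LL(\alpha,n))$ is the tensor product of $C$ with the augmented chain complex of the full simplex on $T_0$. The second factor is $K$ in degree $0$ if $T_0=\emptyset$, and it is acyclic otherwise.

{\it Case 2}: $T_0=T$. The basis elements with $T'\neq T$ span a subcomplex $C\otimes\partial$, where $\partial$ is spanned by the proper subsets of $T$. The homology of $\partial$ is $K$, in degree $a$. The quotient by this subcomplex is a shift of $\bigotimes_iC(\A_i,W_i)$, and it suffices to show that it is acyclic.

Since every $D_t$ is light, the left side of \eqref{total} is less than $(p-1)n$. So $k_i>0$ for some $i$, that is, $U_i\in\A_i$. Adding or removing $U_i$ does not affect whether a subfamily covers $W_i$. Hence $C(\A_i,W_i)$ is the mapping cone of an identity map, and so it is acyclic.
\end{proof}

We can now compute the depths.

\begin{thm}\label{formula}
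Let $J\subset R$ be as in Definition \ref{construction}, let $n>\max_ic_i$, and put
$$\kappa(n)=\sum_{i=1}^p\left\lfloor\frac{n-1}{c_i}\right\rfloor.$$
\begin{enumerate}
\item If $n\geqslant p$, then $\depth R/J^n=2p-1$.
\item If $n<p$ and $\kappa(n)\geqslant n+a+1$, then $\depth R/J^n=2p+a-1$.
\item If $n<p$ and $\kappa(n)\leqslant n+a$, then $\depth R/J^n\geqslant2p+a$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{expand} and \ref{normal}, for $j\leqslant2p+a$ we have $H^{j-1}_\mi(R/J^n)\neq0$ if and only if $H_j(C(\LL(\alpha,n)))\neq0$ for some $\alpha\in\N^V$. Let $C$ be the complex of Lemma \ref{colours}, and let $C_i$ be its $i$-th factor. Lemma \ref{spider} and the K\"unneth formula give three facts:
\begin{itemize}
\item $H_j(C)=0$ for $j<2p$;
\item $H_{2p}(C)=\bigotimes_iH_2(C_i)$;
\item $C$ is acyclic unless $k_i\geqslant1$ for all $i$.
\end{itemize}
In particular, $\depth R/J^n\geqslant2p-1$.

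{\it Case 1}: $n\geqslant p$. As $c_i\leqslant n-1$, we can choose each $\alpha^{(i)}$ with $k_i=1$ and $H_2(C_i)\neq0$. The total in \eqref{total} is
$$pn-p\geqslant(p-1)n=\sum_tng_t.$$
So it can be distributed among the colours with no $D_t$ light. By Lemma \ref{colours} there is homology in degree $2p$, and (1) follows.

{\it Case 2}: $n<p$. Suppose that $H_j(C(\LL(\alpha,n)))\neq0$ for some $j\leqslant2p+a$. Then $C$ is not acyclic, so all $k_i\geqslant1$. The total in \eqref{total} is then at most $pn-p<(p-1)n$, so some $D_t$ is light. By Lemma \ref{colours}, every $D_t$ is light, $j=2p+a$, and $H_2(C_i)\neq0$ for all $i$.

Lemma \ref{spider}(3) now gives $\sum_ik_i\leqslant\kappa(n)$. Since every $D_t$ is light,
$$pn-\sum_ik_i\leqslant\sum_t(ng_t-1)=(p-1)n-(a+1).$$
Thus $\kappa(n)\geqslant n+a+1$. This proves (3) and the lower bound in (2).

Conversely, assume $\kappa(n)\geqslant n+a+1$. Choose each $\alpha^{(i)}$ with $k_i=\lfloor(n-1)/c_i\rfloor\geqslant1$ and $H_2(C_i)\neq0$. The total in \eqref{total} is at most $\sum_t(ng_t-1)$, so it can be distributed with every $D_t$ light. By Lemma \ref{colours} there is homology in degree $2p+a$. This completes the proof of (2).
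\end{proof}

\section{Local maxima}

To make the depth rise, we choose the numbers of legs so that $\kappa(n)=\kappa(n+1)=n+a+1$.

\begin{prop}\label{rise}
Let $n=5$ or $n\geqslant7$. There is a normally torsion-free square-free monomial ideal $J$ with
\begin{align*}
\depth R/J^n&=3n+3,\\
\depth R/J^{n+1}&\geqslant3n+4,\\
\depth R/J^m&=2n+3\quad\text{for all } m\geqslant n+2.
\end{align*}
\end{prop}
\begin{proof}
Let $c=\lfloor(n-1)/2\rfloor$. The assumption on $n$ gives $c\geqslant2$ and $2c\leqslant n-1<n<3c$. In Definition \ref{construction}, take $n-1$ spiders with $c$ legs and three spiders with $n-1$ legs, so that $p=n+2$. Take $a=n$ and $g_0=\cdots=g_a=1$. By Lemma \ref{normal}, $J$ is square-free and normally torsion-free.

We have $\lfloor(n-1)/c\rfloor=\lfloor n/c\rfloor=2$ and $\lfloor n/(n-1)\rfloor=1$. Hence
$$\kappa(n)=\kappa(n+1)=2(n-1)+3=n+a+1.$$
Now apply Theorem \ref{formula}: part (2) to the power $n$, part (3) to the power $n+1$, and part (1) to all higher powers.
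\end{proof}

\begin{exam}
For $n=5$ there are four spiders with two legs, three spiders with four legs, and six colours. At the levels $5$ and $6$ alike, the largest deficits allowed by Lemma \ref{spider}(3) are $2,2,2,2,1,1,1$, with sum $11$.

At level $5$ these deficits leave a total weight of $35-11=24$ for the colours. We can give each colour the weight $4$, so that all six are light.

At level $6$, the allowed deficits leave a total weight between $42-11=31$ and $42-7=35$. Making every colour light requires a total of at most $30$, and making none light requires at least $36$. So neither is possible.

At level $7$, the deficits $1,\ldots,1$ leave a total of $42$, and we can make no colour light. Accordingly,
$$\depth R/J^5=18,\qquad\depth R/J^6\geqslant19,\qquad\depth R/J^7=13.$$
\end{exam}

Taking products of these ideals proves the main result.

\begin{thm}\label{main}
Let $S$ be a finite set of integers $\geqslant8$, no two of them consecutive, and let $q\geqslant1$. There is a normally torsion-free square-free monomial ideal $I$ such that
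$$\depth R/I^m\geqslant q+\max\{\depth R/I^{m-1},\ \depth R/I^{m+1}\}\quad\text{for all } m\in S.$$
\end{thm}
\begin{proof}
We may assume $S=\{m_1<\cdots<m_h\}$ with $h\geqslant1$. Let $Q_l$ be the ideal of Proposition \ref{rise} for $n=m_l-1$, and let $f_l$ be its depth function. Choose $B$ with $0\leqslant f_l\leqslant B$ for all $l$. Define $b_h,\ldots,b_1$ recursively by
$$b_l=q+B\sum_{l'>l}b_{l'}.$$

Let $I$ be the product of $b_l$ copies of $Q_l$ for $l=1,\ldots,h$, all in disjoint sets of variables. By Lemma \ref{product}, $I$ is square-free and normally torsion-free. Its depth function $f$ differs from $\sum_lb_lf_l$ by a constant.

Fix $l$. For $l'<l$ we have $m_{l'}+1\leqslant m_l-1$, so $f_{l'}$ is constant on $\{m_l-1,m_l,m_l+1\}$. Also $f_l(m_l)-f_l(m_l\pm1)\geqslant1$. Therefore
$$f(m_l)-f(m_l\pm1)\geqslant b_l-B\sum_{l'>l}b_{l'}=q.\qedhere$$
\end{proof}

\section{Upper bounds}

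We now turn to arbitrary monomial ideals. The following proof adapts the standard Koszul complex argument from the theory of Castelnuovo--Mumford regularity.

\begin{thm}\label{bound}
Let $I$ be a nonzero proper monomial ideal and let $n\geqslant1$. There is an $s\geqslant1$ such that
$$f_I(n+s)\leqslant f_I(n)-s+1.$$
\end{thm}
\begin{proof}
Let $y_1,\ldots,y_d$ be the monomial generators of $I$, and let $P$ be the Newton polyhedron of $I$. Let $X$ be the toric variety of the normal fan of $P$, and let $L$ be the invertible sheaf on $X$ defined by $P$. Then $H^0(X,L^m)=\overline{I^m}$ for all $m\geqslant1$.

Every vertex of $P$ is the exponent of some $y_j$, so the sections $y_1,\ldots,y_d$ generate $L$. The support of the fan is the convex cone $\mathbb R^r_{\geqslant0}$. Demazure's vanishing theorem \cite[Theorem 9.2.3]{CLS} says that a globally generated invertible sheaf on a toric variety whose fan has convex support has no higher cohomology. This holds over every field, because each graded piece of the higher cohomology is the reduced cohomology of a convex set. Hence $H^i(X,L^m)=0$ for all $i\geqslant1$ and $m\geqslant1$.

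As the $y_j$ have no common zero on $X$, their Koszul complex
$$0\to L^n\to(L^{n+1})^{\binom d1}\to(L^{n+2})^{\binom d2}\to\cdots\to L^{n+d}\to0$$
is exact. Its terms have no higher cohomology, so it remains exact on global sections. After suitable degree shifts, we obtain an exact sequence of graded $R$-modules
$$0\to\overline{I^n}\to E^1\to\cdots\to E^d\to0,\qquad E^s=\big(\overline{I^{n+s}}\big)^{\binom ds}.$$
Splitting it into short exact sequences and applying the depth lemma gives
$$\depth\overline{I^n}\geqslant\min_{1\leqslant s\leqslant d}\big(\depth\overline{I^{n+s}}+s-1\big).$$
Subtracting $1$ from both sides proves the theorem.
\end{proof}

\begin{cor}
Let $\mu$ be the minimum of $f_I$. If $f_I(n+1)>f_I(n)$, then $f_I(m)<f_I(n)$ for some $m$ with $n+2\leqslant m\leqslant n+1+f_I(n)-\mu$. In particular, $f_I(n)=\mu$ implies $f_I(n+1)=\mu$.
\end{cor}
\begin{proof}
The integer $s$ of Theorem \ref{bound} satisfies $2\leqslant s\leqslant f_I(n)-\mu+1$. Take $m=n+s$.
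\end{proof}

The last statement is \cite[Corollary 4.9]{WLW}, but Theorem \ref{bound} excludes more. For example, the sequence $2,1,2,1,0,0,\ldots$ satisfies $f(mn)\leqslant f(n)$ and never leaves its minimum. It violates Theorem \ref{bound} at $n=2$, so it is not of the form $f_I$.

Finally, the ideals of Section 2 show that the bound cannot be improved.

\begin{prop}\label{sharp}
Let $s\geqslant2$ and $n\geqslant s+1$. There is a normal monomial ideal $J$ such that
\begin{align*}
f_J(m)&>f_J(n)&&\text{for } n<m<n+s,\\
f_J(m)&=f_J(n)-s+1&&\text{for } m\geqslant n+s.
\end{align*}
\end{prop}
\begin{proof}
In Definition \ref{construction}, take $p=n+s$ spiders with $n-1$ legs each. Take $a=s-1$, $g_0=n$ and $g_1=\cdots=g_a=1$. By Lemma \ref{normal}, $J$ is normal.

For $n\leqslant m<n+s$ we have $m\leqslant2n-2$, so $\kappa(m)=p=n+a+1$. By Theorem \ref{formula}, $f_J(n)=2p+a-1$, and $f_J(m)\geqslant2p+a$ for $n<m<n+s$. For $m\geqslant n+s=p$, the same theorem gives $f_J(m)=2p-1=f_J(n)-s+1$.
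\end{proof}

\end{document}
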